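\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathbb K}
\newcommand{\WW}{\mathbb W}
\newcommand{\M}{\mathfrak M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\am}{\alpha_-}
\newcommand{\ap}{\alpha_+}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Capa}{\mathrm{Cap}}

\begin{document}

\title[Good measures for Schr\"odinger equations with absorption]{Good measures for Schr\"odinger equations with singular potentials and absorption: a proof by differentiation of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

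\begin{abstract}
Let $\Sigma$ be a compact submanifold of a bounded domain $\Omega\subset\R^N$ and let $L_\mu=\Delta+\mu\dist(\cdot,\Sigma)^{-2}$. Gkikas and Nguyen proved that $-L_\mu u+u^p=0$ has a solution with a given positive boundary measure on $\partial\Omega$ exactly when the measure does not charge sets of zero Bessel capacity, and that a similar condition is sufficient on $\Sigma$. We give one short proof of both statements, which also shows that the condition on $\Sigma$ is necessary. The main point is that the absorbed mass and the boundary measure are mutually singular in $\R^N$, so they can be compared by Besicovitch's differentiation theorem. We also give short proofs of the general existence theorem and the two removability theorems of the same paper.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and aim}
Consider a bounded $C^2$ domain $\Omega\subset\R^N$, $N\ge3$, and a compact boundaryless $C^2$ submanifold $\Sigma\subset\Omega$ of dimension $0\le k<N-2$, with $\Sigma=\{0\}$ if $k=0$. Write $D=\Omega\setminus\Sigma$, so that $\partial D=\partial\Omega\cup\Sigma$, and let $d$ and $d_\Sigma$ be the distances to $\partial\Omega$ and $\Sigma$. Set
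\[
L_\mu=\Delta+\frac{\mu}{d_\Sigma^2},\qquad H=\frac{N-k-2}{2},\qquad \alpha_\pm=H\pm\sqrt{H^2-\mu}.
\]
Let $\lambda_\mu$ and $\phi$ be the first eigenvalue and the positive first eigenfunction of $-L_\mu$. Our standing hypothesis, as in \cite{GN}, is
\[
\mu\le H^2,\qquad \lambda_\mu>0 .
\]
For a continuous nondecreasing function $g$ with $g(0)=0$ and measures $\tau,\nu$, Gkikas and Nguyen \cite{GN} studied the problem
\begin{equation}\label{P}
-L_\mu u+g(u)=\tau\quad\text{in }D,\qquad \mathrm{tr}(u)=\nu ,
\end{equation}
on the basis of their linear theory \cite{GNlin}. Their paper culminates in the capacitary conditions for solvability when $g$ is a supercritical power \cite[Theorems 1.10 and 1.11]{GN}. We take these as its main theorem.

For the Laplacian the corresponding result is due to Le Gall, Dynkin and Kuznetsov, and Marcus and V\'eron; see \cite{AM} for the history. The proof for all exponents in \cite{MV} identifies a Besov space through Poisson integrals and tests the equation with liftings of boundary Sobolev functions. Ancona and Marcus \cite{AM}, building on \cite{Mar}, found a potential theoretic approach, which is the closest in spirit to ours. It covers Lipschitz domains and general nonlinearities. It uses the Keller--Osserman bound, Martin theory and the boundary Harnack principle for $-\Delta+u^{p-1}$, and an approximation theorem for diffuse measures.

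For $L_\mu$, the proof in \cite{GN} refers to the method of \cite{MV} for necessity on $\partial\Omega$. Sufficiency is obtained from Besov estimates of Martin integrals, the approximation theorem of Feyel--de la Pradelle and Dal Maso, and a study of the Poisson kernel of $L_\mu$. Besov estimates and approximation are used again in \cite{GNbd}, where $\Sigma\subset\partial\Omega$.

Our aim is a proof that needs none of these tools and treats $\partial\Omega$ and $\Sigma$ together.

\subsection{Main results}
Let $\GG$ and $\KK$ be the Green and Martin operators of $-L_\mu$ in $D$. By the linear theory, the following definition is equivalent to \cite[Definitions 1.1 and 1.2]{GN}.

\begin{definition}
Let $\tau\in\M(D;\phi)$ and $\nu\in\M(\partial D)$. A \emph{solution} of \eqref{P} is a function $u$ such that $u,g(u)\in L^1(\phi)$ and
\[
u+\GG[g(u)]=\GG[\tau]+\KK[\nu]\quad\text{a.e. in }D .
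\]
The measure $\nu$ is \emph{$p$-good} if there is a solution for $\tau=0$ and $g(t)=|t|^{p-1}t$.
\end{definition}

We begin with the general existence result \cite[Theorem 1.3]{GN}.

\begin{theorem}\label{T:exist}
Put $U_1=-\GG[\tau^-]-\KK[\nu^-]$ and $U_2=\GG[\tau^+]+\KK[\nu^+]$. If $g(U_1),g(U_2)\in L^1(\phi)$, then \eqref{P} has a unique solution $u$, and $U_1\le u\le U_2$.
\end{theorem}

The subcritical results \cite[Theorems 1.4--1.6]{GN} follow by checking this hypothesis with the weak Lebesgue estimates of \cite{GNsource}. We do not repeat that verification.

Now let $\Gamma$ be either $\partial\Omega$ or $\Sigma$. We call $k=0$, $\mu=H^2$ the \emph{logarithmic case}, and in that case we allow only $\Gamma=\partial\Omega$. For $p>1$ and $p'=p/(p-1)$, we attach to $\Gamma$ the following numbers.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
\Gamma& m=\dim\Gamma & a & \gamma=N-2-2a & \kappa=N-2-a&\vartheta\\ \hline
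\partial\Omega & N-1 & -1 & N & N-1& 2/p\\
\Sigma & k & \am & k+\ap-\am & k+\ap&(2-(p-1)\ap)/p
\end{array}
\]
In both rows
\begin{equation}\label{numbers}
\gamma>0,\qquad \gamma\ge m,\qquad \kappa=\gamma+a,\qquad m-\vartheta p'=\kappa-\frac{2}{p-1}.
\end{equation}
The Wolff potential of $\nu\in\M^+(\Gamma)$ is
\[
\WW[\nu](y)=\int_0^1\left(\frac{\nu(B(y,r))}{r^{\kappa}}\right)^{p-1}r\dd r,\qquad y\in\Gamma .
\]
A Borel subset of $\Gamma$ is null for the Bessel capacity $\Capa^{\R^m}_{\vartheta,p'}$ if its images in local charts are null.

\begin{theorem}[Main theorem]\label{T:main}
Let $p>1$ and $\nu\in\M^+(\Gamma)$. The following are equivalent.
\begin{itemize}
\item[(i)] $\nu$ is $p$-good.
\item[(ii)] $\WW[\nu]<\infty$ $\nu$-almost everywhere.
\end{itemize}
If $0<\vartheta p'\le m$, they are also equivalent to:
\begin{itemize}
\item[(iii)] $\nu$ vanishes on all Borel sets of zero $\Capa^{\R^m}_{\vartheta,p'}$-capacity.
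\end{itemize}
\end{theorem}

For $\Gamma=\partial\Omega$, the condition $0<\vartheta p'\le m$ means $p\ge\frac{N+1}{N-1}$, and (i)$\Leftrightarrow$(iii) is \cite[Theorem 1.11]{GN}. For $\Gamma=\Sigma$, it means $k\ge1$ and $\frac{N-\am}{N-\am-2}\le p<\frac{2+\ap}{\ap}$, and (iii)$\Rightarrow$(i) is \cite[Theorem 1.10]{GN}. The converse on $\Sigma$ is not in \cite{GN}.

The idea for (i)$\Rightarrow$(ii) is as follows. The measure $|u|^p\phi\dd x$ lives in $D$, so near $\nu$-almost every point it is negligible compared with $\nu$. Hence, on average, the Green term in $\KK[\nu]\le |u|+\GG[|u|^p]$ can be dropped, and (ii) follows from the inequality of Jensen and the theorem of Fubini. For (ii)$\Rightarrow$(i) we restrict $\nu$ to $\{\WW[\nu]\le n\}$. Capacities appear only in the final translation (ii)$\Leftrightarrow$(iii), which does not involve the equation.

The main theorem also leads to the removability results \cite[Theorems 1.7 and 1.8]{GN}. Let $W=d_\Sigma^{-\ap}$ if $\mu<H^2$, and $W=d_\Sigma^{-H}|\ln d_\Sigma|$ if $\mu=H^2$.

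\begin{theorem}\label{T:remov}
Let $0\le u\in C(D)$ satisfy $L_\mu u=u^p$ in the sense of distributions in $D$, and let $u\to0$ at every point of $\partial\Omega$. Then $u\equiv0$ in each of the following cases.
\begin{itemize}
\item[(a)] $p\ge\frac{2+\ap}{\ap}$.
\item[(b)] $p\ge\frac{N-\am}{N-\am-2}$ and, for some $z\in\Sigma$, $u/W\to0$ at every point of $\Sigma\setminus\{z\}$.
\end{itemize}
\end{theorem}

In the proof, a linear comparison argument replaces the barriers and gradient estimates of \cite[Appendix A]{GN}.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{S:pre} states the results we quote: the linear theory, Besicovitch's theorem and the Hedberg--Wolff description of capacity. No result proved in \cite{GN}, and no other result on semilinear equations, is used. Theorem \ref{T:exist} is proved in Section \ref{S:bvp}, the main theorem in Section \ref{S:good}, and Theorem \ref{T:remov} in Section \ref{S:rem}.

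\subsection{Notations}
We write $L^q(\phi)=L^q(D;\phi\dd x)$. The finite Borel measures on $E$ form $\M(E)$, with positive cone $\M^+(E)$ and total variation norm $\|\cdot\|$. We regard them as measures on $\R^N$. The space $\M(D;\phi)$ consists of the Radon measures $\tau$ with $\int_D\phi\dd|\tau|<\infty$. Balls are open, $\delta=\dist(\cdot,\Gamma)$ and $\ell=\operatorname{diam}\Omega$. The surface measures are $S_{\partial\Omega}$ and $S_\Sigma$, the latter being a unit mass if $k=0$. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the points and radii involved, and $A\approx B$ if $A\lesssim B\lesssim A$.

\section{Preliminaries}\label{S:pre}

\subsection{The linear problem}
The next two propositions are taken from \cite{GNlin}, the estimate of $\phi$ being due to D\'avila and Dupaigne \cite{DD}. They are the facts quoted as background in \cite[Sections 1 and 2]{GN}.

\begin{proposition}\label{P:kernels}
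We have $\phi\approx d\,d_\Sigma^{-\am}$. With $s=|x-z|$, the Green kernel satisfies
\begin{equation}\label{G0}
G(x,z)\approx s^{2-N}\min\Big\{1,\frac{d(x)d(z)}{s^2}\Big\}\Big(1+\frac{s}{d_\Sigma(x)}\Big)^{\am}\Big(1+\frac{s}{d_\Sigma(z)}\Big)^{\am},
\end{equation}
except that in the logarithmic case $(|x||z|)^{-H}\ln^+\big(d(x)d(z)/s^2\big)$ is added on the right. The Martin kernel satisfies
\begin{equation}\label{K}
K(x,y)\approx\phi(x)|x-y|^{-\gamma},\qquad x\in D,\ y\in\Gamma .
\end{equation}
In the logarithmic case, $K(\cdot,0)\approx W$ near $0$.
\end{proposition}

\begin{proposition}\label{P:linear}
{\rm(i)} The operators $\GG:\M(D;\phi)\to L^1(\phi)$ and $\KK:\M(\partial D)\to L^1(\phi)$ are bounded. If $v=\GG[f+\rho]+\KK[\omega]$ with $f\in L^1(\phi)$, $\rho\in\M(D;\phi)$ and $\omega\in\M(\partial D)$, then Kato's inequality, tested with $\phi$, reads
\begin{equation}\label{kato}
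\lambda_\mu\int_D v^+\phi\dd x\le\int_D\mathrm{sign}^+(v)f\phi\dd x+\int_D\phi\dd\rho^++\lambda_\mu\int_D\KK[\omega^+]\phi\dd x .
\end{equation}

{\rm(ii)} $\KK$ is a bijection from $\M^+(\partial D)$ onto the nonnegative $L_\mu$-harmonic functions in $D$. The Green kernels of a smooth exhaustion of $D$ increase to $G$. If $\tau\ge0$ and $\GG[\tau]\not\equiv\infty$, then $\tau\in\M(D;\phi)$.
\end{proposition}

\subsection{Estimates near $\Gamma$}
Since $\Gamma$ is compact and $C^2$, we can fix $0<t_0<\frac12\dist(\Sigma,\partial\Omega)$ such that, for $y\in\Gamma$ and $0<t<t_0$, the set
\[
A(y,t)=\{x\in D\cap B(y,t):\ \delta(x)>t/2\}
\]
contains a ball of radius $t/4$. On this set $\phi\approx t^{-a}$. By flattening $\Gamma$ we also have, for $y\in\Gamma$ and $0<r\le2\ell$,
\begin{equation}\label{geom}
S_\Gamma(B(y,r))\approx r^m,\qquad \int_{D\cap B(y,r)}\delta^{-q}\dd x\lesssim r^{N-q}\quad\text{if }q<N-m .
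\end{equation}

We use the Green estimate only in the form
\begin{equation}\label{G}
G(x,z)\lesssim\phi(x)\phi(z)\,|x-z|^{2-N}\big(|x-z|+\delta(x)\big)^{2a}\qquad\text{if }\delta(x)<t_0 .
\end{equation}
Indeed, as $d$ and $d_\Sigma$ are $1$-Lipschitz, the right side of \eqref{G0} is comparable to
\[
\phi(x)\phi(z)\,s^{2-N}(s+d(x))^{-2}(s+d_\Sigma(x))^{2\am},
\]
and the factor belonging to $\partial D\setminus\Gamma$ is comparable to $1$. In the logarithmic case $|x|\approx1$, and the extra term vanishes unless $s^2<d(x)d(z)$. There it is $\lesssim|z|^{-H}s^{2-N}$, which is the size of the main term.

Finally,
\begin{equation}\label{KS}
\KK[S_{\partial\Omega}]\gtrsim1\ \text{ near }\partial\Omega,\qquad \KK[S_\Sigma]\gtrsim W\ \text{ near }\Sigma .
\end{equation}
This holds because \eqref{K} and \eqref{geom} give $\KK[S_\Gamma]\gtrsim\phi\int_{2\delta}^{\ell}r^{m-\gamma-1}\dd r$ near $\Gamma$. In the logarithmic case the second bound is part of Proposition \ref{P:kernels}.

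\subsection{Differentiation of measures and capacities}

\begin{proposition}[Besicovitch; see {\cite[Theorem 2.12]{Mat}}]\label{P:bes}
Let $\sigma,\nu\in\M^+(\R^N)$. For $\nu$-a.e. $y$, the ratio $\sigma(B(y,r))/\nu(B(y,r))$ has a finite limit as $r\to0$. If $\sigma$ and $\nu$ are mutually singular, the limit is zero $\nu$-a.e.
\end{proposition}

Taking $\sigma=S_\Gamma$, we see that every $\nu\in\M^+(\Gamma)$ satisfies
\begin{equation}\label{dens}
\liminf_{r\to0}r^{-m}\nu(B(y,r))>0\qquad\text{for $\nu$-a.e. }y .
\end{equation}

\begin{proposition}[Hedberg--Wolff \cite{HW}]\label{P:HW}
Let $0<\vartheta p'\le m$. A Borel set $E\subset\R^m$ has positive $\Capa^{\R^m}_{\vartheta,p'}$-capacity if and only if there is a nonzero $\omega\in\M^+(E)$ such that
\[
\int_E\int_0^1\left(\frac{\omega(B(y,r))}{r^{m-\vartheta p'}}\right)^{p-1}\frac{\dd r}{r}\dd\omega(y)<\infty .
\]
\end{proposition}

This is the dual definition of capacity combined with Wolff's inequality; see \cite[Section 2.5 and Theorem 4.5.2]{AH}. Finiteness of this energy is preserved by restriction and by bi-Lipschitz maps. So, by \eqref{numbers}, a Borel set $E\subset\Gamma$ has positive capacity if and only if $\int\WW[\omega]\dd\omega<\infty$ for some nonzero $\omega\in\M^+(E)$.

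\section{Boundary value problem for semilinear equations}\label{S:bvp}

The truncation below is the usual one in the method of sub- and supersolutions (see \cite{MP} and \cite[Section 3]{GN}). We apply it once, without approximating $g$.

\begin{lemma}\label{L:fix}
Let $F,U_1,U_2\in L^1(\phi)$ with $U_1\le0\le U_2$ and $g(U_1),g(U_2)\in L^1(\phi)$. Put $Tv=\max\{U_1,\min\{v,U_2\}\}$. Then $u+\GG[g(Tu)]=F$ for some $u\in L^1(\phi)$.
\end{lemma}

\begin{proof}
Let $\psi=g(U_2)-g(U_1)$. The convex set $\mathcal C=\{F-\GG[\eta\psi]:\|\eta\|_{L^\infty}\le1\}$ is compact in $L^1(\phi)$. Indeed, if $\eta_n\to\eta$ weakly$^*$ in the unit ball of $L^\infty$, then $\GG[\eta_n\psi]\to\GG[\eta\psi]$ wherever $\GG[\psi]$ is finite, and the convergence is dominated by $\GG[\psi]\in L^1(\phi)$. Since $|g(Tv)|\le\psi$, the map $v\mapsto F-\GG[g(Tv)]$ sends $\mathcal C$ into itself, and it is continuous by dominated convergence. Schauder's theorem gives a fixed point.
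\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:exist}}]
Apply Lemma \ref{L:fix} with $F=U_1+U_2$. Then
\[
u-U_2=\GG[-g(Tu)-\tau^-]-\KK[\nu^-],
\]
and $g(Tu)\ge0$ where $u\ge U_2$. So \eqref{kato} gives $u\le U_2$. Symmetrically $u\ge U_1$. Hence $Tu=u$, and $u$ is a solution.

Let $u_1,u_2$ be solutions with the same $\tau$ and with boundary data $\nu_1,\nu_2$. Adding \eqref{kato} for $u_1-u_2$ and for $u_2-u_1$, we get
\begin{equation}\label{stab}
\|u_1-u_2\|_{L^1(\phi)}+\|g(u_1)-g(u_2)\|_{L^1(\phi)}\lesssim\|\nu_1-\nu_2\| .
\end{equation}
In particular, solutions are unique.
\end{proof}

\section{Good measures}\label{S:good}

\subsection{Necessity}
Steps 1 and 2 below prove an averaged, one-sided version of the relative Fatou theorem of Na\"im and Doob \cite{Doob}. They follow the classical idea of comparing two Poisson-type integrals through the derivative of one measure with respect to the other.

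\begin{proof}[\textbf{Proof of Theorem \ref{T:main}, (i)$\Rightarrow$(ii)}]
Let $u$ be the solution and put $\mathrm d\sigma=|u|^p\phi\dd x$ on $D$. Then $\sigma$ is finite, $\sigma$ and $\nu$ are mutually singular, and
\begin{equation}\label{basic}
\KK[\nu]\le|u|+\GG[|u|^p]\quad\text{a.e. in }D .
\end{equation}
For $y\in\Gamma$ and $0<t<t_0$, let $\langle f\rangle$ denote the mean of $f$ over $A(y,t)$. For $\omega\in\M^+(\R^N)$ put
\begin{equation}\label{Pdef}
P_\omega(y,t)=\int\frac{\dd\omega(z)}{(t+|y-z|)^{\gamma}}=\gamma\int_0^\infty\frac{\omega(B(y,r))}{(t+r)^{\gamma+1}}\dd r .
\end{equation}

\noindent\textbf{Step 1:} We average \eqref{basic}.

For $x\in A(y,t)$ and any $z$, we have $|x-z|+\delta(x)\approx t+|y-z|$. Also
\[
\big\langle|\cdot-z|^{2-N}\big\rangle\lesssim t^{-N}\int_{B(y,t)}|x-z|^{2-N}\dd x\lesssim(t+|y-z|)^{2-N}.
\]
Hence \eqref{G} gives $\langle\GG[|u|^p]/\phi\rangle\lesssim P_\sigma(y,t)$, while \eqref{K} gives $\langle\KK[\nu]/\phi\rangle\gtrsim P_\nu(y,t)$. Dividing \eqref{basic} by $\phi\approx t^{-a}$ and averaging, we obtain
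\begin{equation}\label{avg}
P_\nu(y,t)\lesssim t^{a}\langle|u|\rangle+P_\sigma(y,t).
\end{equation}

\noindent\textbf{Step 2:} We absorb the last term.

For $\nu$-a.e. $y$, \eqref{dens} holds and, by Proposition \ref{P:bes}, $\sigma(B(y,r))=o(\nu(B(y,r)))$ as $r\to0$. Fix such a point $y$. Given $\varepsilon>0$, choose $r_\varepsilon$ so that $\sigma(B(y,r))\le\varepsilon\nu(B(y,r))$ for $r<r_\varepsilon$. By \eqref{Pdef},
\[
P_\sigma(y,t)\le\varepsilon P_\nu(y,t)+\|\sigma\|\,r_\varepsilon^{-\gamma}.
\]
Since $\gamma\ge m$, \eqref{dens} and \eqref{Pdef} show that $P_\nu(y,t)\to\infty$ as $t\to0$. Therefore $P_\sigma(y,t)=o(P_\nu(y,t))$. As $P_\nu(y,t)\ge(3t)^{-\gamma}\nu(B(y,2t))$ and $\kappa=\gamma+a$, \eqref{avg} yields $t_y\in(0,t_0)$ such that
\begin{equation}\label{fatou}
t^{-\kappa}\,\nu(B(y,2t))\lesssim\langle|u|\rangle\qquad\text{for }0<t<t_y .
\end{equation}

\noindent\textbf{Step 3:} We integrate.

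For $y\in\operatorname{supp}\nu$ let
\[
J(y)=\int_0^{t_0}\frac{\sigma(A(y,t))}{\nu(B(y,2t))}\frac{\dd t}{t}.
\]
By Jensen's inequality, $\sigma(A(y,t))\approx t^{N-a}\langle|u|^p\rangle\ge t^{\kappa+2}\langle|u|\rangle^p$. With \eqref{fatou} this gives, for $\nu$-a.e. $y$,
\begin{equation}\label{J}
\int_0^{t_y}\left(\frac{\nu(B(y,2t))}{t^\kappa}\right)^{p-1}t\dd t\lesssim J(y).
\end{equation}
If $x\in A(y,t)$, then $\delta(x)<t<2\delta(x)$ and $y\in B(x,t)\subset B(y,2t)$. So by Fubini's theorem
\[
\int J\dd\nu\le\int_D\int_{\delta(x)}^{2\delta(x)}\left(\int_{B(x,t)}\frac{\dd\nu(y)}{\nu(B(y,2t))}\right)\frac{\dd t}{t}\dd\sigma(x)\le\|\sigma\|\ln2 ,
\]
the innermost integral being at most $1$. Thus $J<\infty$ $\nu$-a.e. Finiteness of $\WW[\nu](y)$ depends only on small radii, so \eqref{J} proves (ii).
\end{proof}

\subsection{Sufficiency}
One upper bound is enough. The use of H\"older's inequality in its proof is borrowed from \cite[Lemma 8.1]{GN}, which follows \cite{BHNV}.

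\begin{lemma}\label{L:energy}
Assume $(p+1)a<N-m$. If $\omega\in\M^+(\Gamma)$ and $\int\WW[\omega]\dd\omega<\infty$, then
\[
I:=\int_D\delta(x)^{-(p+1)a}\left(\int_\Gamma\frac{\dd\omega(y)}{|x-y|^{\gamma}}\right)^p\dd x<\infty .
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ with $(p+1)a+\varepsilon<N-m$. By Fubini's theorem and H\"older's inequality,
\begin{align*}
\left(\int_\Gamma\frac{\dd\omega(y)}{|x-y|^{\gamma}}\right)^p
&\approx\left(\int_{\delta(x)}^{2\ell}\frac{\omega(B(x,r))}{r^\gamma}\frac{\dd r}{r}\right)^p\\
&\lesssim\delta(x)^{-\varepsilon}\int_0^{2\ell}r^{\varepsilon-\gamma p}\,\omega(B(x,r))^p\frac{\dd r}{r}.
\end{align*}
Insert $\omega(B(x,r))^p\le\int_{B(x,r)}\omega(B(y,2r))^{p-1}\dd\omega(y)$ and integrate first in $x\in D\cap B(y,r)$, using \eqref{geom}. Since $N-(p+1)a-\gamma p=2-(p-1)\kappa$, we get
\[
I\lesssim\int_\Gamma\int_0^{2\ell}\left(\frac{\omega(B(y,2r))}{r^\kappa}\right)^{p-1}r\dd r\dd\omega(y)\lesssim\int_\Gamma\WW[\omega]\dd\omega+\|\omega\|^p. \qedhere
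\]
\end{proof}

For $\Gamma=\partial\Omega$ there is one more obstacle. Near $\Sigma$, the function $\KK[\nu]$ behaves like $\phi$, which need not belong to $L^p(\phi)$. We avoid this by placing a small negative mass on $\Sigma$.

\begin{proof}[\textbf{Proof of Theorem \ref{T:main}, (ii)$\Rightarrow$(i)}]
When $\Gamma=\Sigma$, \eqref{dens} shows that for $\nu$-a.e. $y$ the integrand of $\WW[\nu](y)$ is at least $c(y)r^{1-(p-1)\ap}$, with $c(y)>0$. Hence
\begin{equation}\label{large}
\text{if }\Gamma=\Sigma\text{ and }p\ge\tfrac{2+\ap}{\ap},\text{ then (ii) holds only for }\nu=0 .
\end{equation}
In all other cases $(p+1)a<N-m$. This is clear for $\partial\Omega$, and for $\Sigma$ we have $(p+1)\am\le(p-1)\ap+2H<N-k$. So we may use Lemma \ref{L:energy}. Put
\[
\omega_n=\one_{\{\WW[\nu]\le n\}}\,\nu,\qquad \nu_n=\omega_n-\tfrac1nS_\Sigma,\qquad F_n=\KK[\nu_n].
\]
Then $\int\WW[\omega_n]\dd\omega_n\le n\|\nu\|$, and $\|\nu_n-\nu\|\to0$ by (ii).

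On $\{F_n>0\}$ we have $\phi\le C_n\delta^{-a}$. For $\Gamma=\Sigma$ this holds in all of $D$. For $\Gamma=\partial\Omega$ it holds because $F_n<0$ near $\Sigma$: there $\KK[\omega_n]\lesssim\phi=o(W)$, and \eqref{KS} applies. Since $F_n\le\KK[\omega_n]$, \eqref{K} and Lemma \ref{L:energy} give $F_n^+\in L^p(\phi)$.

Apply Lemma \ref{L:fix} with $g(t)=(t^+)^p$, $F=F_n$, $U_1=0$ and $U_2=F_n^+$. The resulting function $u_n$ satisfies $u_n\le F_n$, because $g\ge0$. So $Tu_n=u_n^+$ and
\[
u_n+\GG[(u_n^+)^p]=\KK[\nu_n].
\]
By \eqref{stab}, $u_n$ and $(u_n^+)^p$ are Cauchy sequences in $L^1(\phi)$. The limit $u$ of $u_n$ therefore satisfies $(u^+)^p\in L^1(\phi)$ and $u+\GG[(u^+)^p]=\KK[\nu]$. Finally, \eqref{kato} applied to $-u$ gives $u\ge0$. Thus $\nu$ is $p$-good.
\end{proof}

\subsection{Bessel capacities}
The remaining equivalence belongs to classical nonlinear potential theory \cite{HW,AH}. We deduce it from Proposition \ref{P:HW}.

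\begin{proof}[\textbf{Proof of Theorem \ref{T:main}, (ii)$\Leftrightarrow$(iii)}]
Assume (ii) and let $\nu(E)>0$. For large $n$, the restriction $\omega$ of $\nu$ to $E\cap\{\WW[\nu]\le n\}$ is nonzero, and $\int\WW[\omega]\dd\omega<\infty$. So $E$ has positive capacity, which proves (iii).

For the converse it suffices to show that the Borel set $E=\{\WW[\nu]=\infty\}$ has zero capacity. Otherwise there is a nonzero $\omega\in\M^+(E)$ with $\WW[\omega]<\infty$ $\omega$-a.e. By Proposition \ref{P:bes}, $\nu(B(y,r))=O(\omega(B(y,r)))$ as $r\to0$, for $\omega$-a.e. $y$. Then $\WW[\nu]<\infty$ $\omega$-a.e., contrary to the definition of $E$.
\end{proof}

\section{Removable singularities}\label{S:rem}

In this section $\delta=d_\Sigma$, and $\gamma,\kappa$ are the numbers attached to $\Sigma$. Put $h=\KK[S_{\partial\Omega}+S_\Sigma]$. We use the maximum principle in the following form.

\smallskip
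\noindent(MP) \emph{Let $O\subset D$ be open and let $v\in C^2(D)$ satisfy $L_\mu v\ge0$. If $v\le0$ on $D\cap\partial O$ and $\limsup v/h\le0$ at each point of $\partial D\cap\partial O$, then $v\le0$ in $O$.}
\smallskip

Indeed, $\operatorname{div}(h^2\nabla(v/h))\ge0$, and for each $\varepsilon>0$ the set $O\cap\{v/h>\varepsilon\}$ is relatively compact in $D$. By the weak maximum principle this set is empty.

The next lemma is a linear estimate in the spirit of Domar \cite{Dom}.

\begin{lemma}\label{L:domar}
Let $k\ge1$ and $z\in\Sigma$. Suppose that $0\le u\in C^2(D)$ satisfies $L_\mu u\ge0$, that $u\lesssim\delta^{-\kappa}$ near $\Sigma$, and that $u/h\to0$ at every point of $\partial D\setminus\{z\}$. Then $u\lesssim K(\cdot,z)$ in $D$.
\end{lemma}

\begin{proof}
Take a diffeomorphism near $z$ that sends $z$ to $0$ and flattens $\Sigma$ to $\R^k\times\{0\}$. For small $r$, let $B_r$ be the preimage of $B(0,r)$, and put
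\[
M(r)=\sup_{D\setminus B_r}u/\phi .
\]
By \eqref{K}, we have to show that $M(r)\lesssim r^{-\gamma}$.

\smallskip
\noindent\textbf{Step 1:} $M(r)$ is finite.

Let $h_r=\KK[\one_{B_{r/2}}S_\Sigma]$. On $D\cap\partial B_{r/3}$, the ratio $u/h$ is bounded by compactness, and $h-h_r\le C_r\phi\le C_r'h_r$ by \eqref{K}. So (MP) gives $u\le C_r''h_r$ outside $B_{r/3}$. Outside $B_r$ the ratio $h_r/\phi$ is bounded.

\smallskip
\noindent\textbf{Step 2:} With $\theta=(k-1)/\gamma\in[0,1)$, we have
\begin{equation}\label{rec}
M(r+\rho)\lesssim\rho^{-\gamma}\,\big(r^\gamma M(r)\big)^\theta\qquad\text{for }0<\rho\le r .
\end{equation}

Let $\omega_r$ be the measure on $\Sigma\cap\partial B_r$ that corresponds to surface measure on the sphere of radius $r$ in $\R^k$ (two unit masses if $k=1$). A point $(x',x'')\in\R^k\times\R^{N-k}$ of norm $r$ lies within distance $2|x''|$ of that sphere. Hence $\omega_r(B(x,C\delta(x)))\gtrsim\delta(x)^{k-1}$ for $x\in D\cap\partial B_r$. On $D\cap\partial B_r$ we have both $u/\phi\le M(r)$ and $u/\phi\lesssim\delta^{-\gamma}$, so
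\[
u/\phi\lesssim M(r)^\theta\delta^{-\gamma(1-\theta)}=M(r)^\theta\delta^{k-1-\gamma}\lesssim M(r)^\theta\,\KK[\omega_r]/\phi .
\]
By (MP), $u\lesssim M(r)^\theta\KK[\omega_r]$ outside $B_r$. Outside $B_{r+\rho}$ we have $\KK[\omega_r]\lesssim r^{k-1}\rho^{-\gamma}\phi$, and \eqref{rec} follows.

\smallskip
\noindent\textbf{Step 3:} End of proof.

For small $R$ let $Q=\sup_{0<s\le1}s^{\gamma/(1-\theta)}R^\gamma M(R+sR)$, which is finite by Step 1. Taking $\rho=sR/2$ and $r=R+\rho$ in \eqref{rec} gives $Q\lesssim Q^\theta$, uniformly in $R$. So $Q\lesssim1$, and $M(2R)\lesssim R^{-\gamma}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:remov}}]
By elliptic regularity, $u\in C^2(D)$. Put $b=2/(p-1)$. The condition on $p$ reads $b\le\ap$ in case (a), and $b\le\kappa$ in case (b).

\smallskip
\noindent\textbf{Step 1:} The Keller--Osserman bound $u\lesssim\delta^{-b}$ holds near $\Sigma$.

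We recall the classical argument. Let $x$ be near $\Sigma$ and $\rho=\delta(x)/2$. In $B(x,\rho)$ the potential is at most $|\mu|\rho^{-2}$. Since $bp=b+2$, the function $w=\Lambda\rho^b(\rho^2-|\cdot-x|^2)^{-b}$ satisfies $L_\mu w\le w^p$ there, for large $\Lambda=\Lambda(N,\mu,p)$. The ratio $u/w$ attains its maximum $c$ in this ball. If $c>1$, then at a maximum point
\[
0\ge L_\mu(u-cw)\ge(c^p-c)w^p>0,
\]
which is absurd. So $u(x)\le w(x)=\Lambda\rho^{-b}$.

\smallskip
\noindent\textbf{Step 2:} If $u\le\KK[\omega]$ with $\omega\in\M^+(\Sigma)$, then $u\le\KK[\nu]$ for a $p$-good measure $\nu$ with $0\le\nu\le\omega$.

Let $\{O_n\}$ be a smooth exhaustion of $D$, with Green operators $\GG^{O_n}$. The function $u+\GG^{O_n}[u^p]$ is $L_\mu$-harmonic in $O_n$ and equals $u$ on $\partial O_n$, so it is at most $\KK[\omega]$. The increasing limit $u+\GG[u^p]$ is therefore $L_\mu$-harmonic and lies between $0$ and $\KK[\omega]$. By Proposition \ref{P:linear}(ii), $u^p\in L^1(\phi)$ and $u+\GG[u^p]=\KK[\nu]$ with $0\le\nu\le\omega$.

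\smallskip
\noindent\textbf{Step 3:} Case (a).

By Step 1, $u\lesssim\delta^{-\ap}$ near $\Sigma$. If $\mu=H^2$, then \eqref{KS} shows that $u/h\to0$ on all of $\partial D$, and $u\equiv0$ by (MP). If $\mu<H^2$, then \eqref{KS} and (MP) give $u\le C\,\KK[S_\Sigma]$ in $D$. The measure $\nu$ of Step 2 vanishes by Theorem \ref{T:main} and \eqref{large}. Hence $u\equiv0$.

\smallskip
\noindent\textbf{Step 4:} Case (b).

By case (a), we may assume $\ap<b\le\kappa=k+\ap$, so that $k\ge1$. Step 1, \eqref{KS} and Lemma \ref{L:domar} give $u\le CK(\cdot,z)$. The measure $\nu$ of Step 2 is then a point mass at $z$. If it were nonzero, we would have
\[
\WW[\nu](z)=\|\nu\|^{p-1}\int_0^1r^{1-(p-1)\kappa}\dd r=\infty ,
\]
contrary to Theorem \ref{T:main}. Hence $\nu=0$ and $u\equiv0$.
\end{proof}

\end{document}
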